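\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}

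\begin{document}
\title{Nearly exponentially many $BT_1$ group schemes occur for Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G20, 14H40, 14L15; Secondary 14F40, 14G17, 14H10, 14H30}
\keywords{Curve, Jacobian, Ekedahl--Oort type, Torelli locus, unlikely intersection, Dieudonn\'e module, Artin--Schreier cover}

\begin{abstract}
Over an algebraically closed field of characteristic $p$, there are $2^g$ possibilities for the $p$-torsion group scheme of a principally polarized abelian variety of dimension $g$. A dimension count suggests that only $\exp(O(\sqrt g))$ of them should come from Jacobians. We prove that for every $p$ and all large $g$, Jacobians of smooth curves of genus $g$ realize more than $\exp(g/(\log g)^5)$ of them. Consequently, almost every Ekedahl--Oort stratum which meets the open Torelli locus has codimension $g^{2-o(1)}$. The proof writes a long list of Kraft words into the cohomology of a tame cover of the line, and then uses an Artin--Schreier cover to splice an arbitrary sublist into a single word.
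\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. The \emph{Ekedahl--Oort type} (E--O type) of a principally polarized abelian variety $A$ over $k$ is the isomorphism class of the polarized $BT_1$ group scheme $A[p]$. In dimension $g$ there are $2^g$ types, and they stratify the moduli space $\mathcal A_g$ \cite{Oort01}.

It is a basic open problem to decide which types occur for Jacobians of smooth curves. The natural first guess comes from comparing dimensions. Since $\dim\mathcal M_g=3g-3$, the intersection of the Torelli locus with a stratum of codimension greater than $3g-3$ is called \emph{unlikely}, and at most $\exp(\pi\sqrt g)$ strata have codimension $\le 3g-3$. Unlikely intersections do exist, for example at Fermat curves and at hyperelliptic curves in characteristic $2$. But as far as we know, all the constructions in the literature yield only $\exp(O(\sqrt g))$ types in genus $g$.

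We show that in every characteristic the true number is far larger, and that unlikely intersections are the rule among the types which occur.

\begin{thm}\label{thm:main}
There is a constant $c>0$, depending only on $p$, such that the following statements hold with
\[\kappa(g)=\frac{c\,g}{(\log g)^4\log\log g}.\]
\begin{enumerate}
\item For every sufficiently large $g$, at least $2^{\kappa(g)}$ E--O types occur for Jacobians of smooth curves of genus $g$ over $k$. Each of these types may be required to occur on a subvariety of $\mathcal M_g$ of dimension at least $g/2$.
\item For every sufficiently large $g$, at least $2^{\kappa(g)}$ pairwise non-isomorphic indecomposable $BT_1$ group schemes are direct factors of $\Jac(C)[p]$ for some smooth curve $C$ of genus $g$.
\item Among the E--O strata of $\mathcal A_g$ which contain the Jacobian of a smooth curve, the proportion having codimension at most $g^2/(\log g)^9$ tends to $0$ as $g\to\infty$.
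\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{s:proof}. If $N_p(g)$ is the number of types which occur in genus $g$, then part (1) and the bound $N_p(g)\le2^g$ give
\[\lim_{g\to\infty}\frac{\log\log N_p(g)}{\log g}=1,\]
where the dimension count suggests $1/2$. We do not decide whether $N_p(g)$ grows exponentially.

Our starting point is the theorem of Pries and Ulmer \cite{PU} that every $BT_1$ group scheme is a direct factor of the $p$-torsion of a Jacobian. For an indecomposable group scheme of order $p^\lambda$ with $\lambda>1$, their bound on the genus is $(p^\lambda-2)/2$. This guarantees polynomially many indecomposable factors in genus at most $g$, which should be compared with part (2).

Like \cite{PU}, we use Kraft's description of $BT_1$ group schemes by words on two letters. The argument has three steps. First, we isolate a condition on a list of words $w_1,\dots,w_n$ under which the concatenation of \emph{any} sublist can be produced by forming an extension with one fixed small module (Section~\ref{s:words}). Second, we construct a tame cover of $\PP^1$ of genus $n(\log n)^{O(1)}$ whose cohomology contains such a list, together with the small module (Sections~\ref{s:abelian} and \ref{s:Z}). Third, we realize the required extensions in Artin--Schreier covers, at the cost of a bounded factor in the genus (Section~\ref{s:AS}). The $2^n-1$ non-empty sublists then give the types in the theorem.

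\subsection{Related work}
Elkin and Pries \cite{EP} classified the E--O types of hyperelliptic curves in characteristic $2$. These are described by partitions of $g+1$, so they number $\exp(O(\sqrt g))$. Booher, Groen, and Kramer-Miller \cite{BGK} extended the classification to double covers of ordinary curves. For other computations of E--O types, and other unlikely intersections with E--O or Newton strata, see \cite{PW,LMPT,Schmidt}. In the opposite direction, Ekedahl \cite{Ekedahl} and Re \cite{Re} showed that types whose $a$-number is very close to $g$ do not occur when $g$ is large compared with $p$. The sources of our tools are indicated where they are used.

\section{Modules and words}\label{s:words}

\subsection{Dieudonn\'e modules}
Let $\D=k\{F,V\}$ be the Dieudonn\'e ring modulo $p$. Thus $F$ is $p$-linear, $V$ is $p^{-1}$-linear, and $FV=VF=0$. A \emph{$BT_1$ module} is a finite-dimensional $\D$-module with $\Ker F=\im V$ and $\Ker V=\im F$. These are the Dieudonn\'e modules of $BT_1$ group schemes.

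A finite-dimensional $\D$-module $M$ is canonically the direct sum of a submodule on which $F$ is bijective, one on which $V$ is bijective, and one on which both are nilpotent. We call the last one $M^\nil$. The functor $M\mapsto M^\nil$ is exact.

For a smooth projective curve $C$, we write $H(C)=H^1_{dR}(C)$. By \cite[\S5]{Oda}, this is the Dieudonn\'e module of $\Jac(C)[p]$. We have $\Ker F=\im V=H^0(C,\Omega^1)$, and $V$ acts on this subspace as the Cartier operator $\CC$. If $C'\to C$ is finite of degree prime to $p$, then $H(C)$ is a direct summand of $H(C')$.

\subsection{Words}\label{ss:Kraft}
Let $w=u_0u_1\cdots u_{\lambda-1}$ be a word on the alphabet $\{f,v\}$. (We index from left to right, unlike \cite{PU}.) The module $M(w)$ has a basis $e_t$, $t\in\Z/\lambda\Z$, with
\begin{equation}\label{eq:word}
\begin{aligned}
Fe_t&=e_{t+1},& Ve_{t+1}&=0&&\text{if }u_t=f,\\
Fe_t&=0,& Ve_{t+1}&=e_t&&\text{if }u_t=v.
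\end{aligned}
\end{equation}
A word is \emph{primitive} if it is not a proper power. By Kraft's theorem (\cite{Kraft}, see also \cite[\S3]{PU}), the indecomposable $BT_1$ modules are the $M(w)$ with $w$ primitive, and two of them are isomorphic exactly when the words are rotations of each other. The decomposition of a $BT_1$ module into indecomposables is unique up to isomorphism, and $M(w^j)\cong M(w)^j$.

\subsection{Chains}
Fix $b\ge1$. We call a sequence $w_1,\dots,w_r$ of distinct words of the same length a \emph{$b$-chain} if
\begin{itemize}
\item each $w_i$ begins with $ff$ and ends with $v^{b+1}$, and
\item for $i<j$, the word $w_i$ has the letter $f$ at both the first and the last position where $w_i$ and $w_j$ differ.
\end{itemize}
Every subsequence of a $b$-chain is a $b$-chain.

\begin{prop}\label{prop:splice}
Let $w_1,\dots,w_r$ be a $b$-chain and put $w_0=fv^b$. Let
\[H=H'\oplus M(w_1)\oplus\cdots\oplus M(w_r)\]
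be a $BT_1$ module, and let $P\in H$ be the sum of the vectors $e_0\in M(w_i)$ for $1\le i\le r$. Suppose that
\[0\to H\to M\to M(w_0)\to0\]
is an exact sequence of $\D$-modules, and that $e_0\in M(w_0)$ has a lift $\tilde e\in M$ with $(F-V^b)\tilde e=V^bP$. Then
\[M\cong H'\oplus M(w_0w_1\cdots w_r).\]
\end{prop}

\begin{proof}
The module $\D/\D(F-V^b)$ is spanned by $1,V,\dots,V^b$, so it is $M(w_0)$. By dimensions, the surjection
\[(H\oplus\D)/\D\cdot(-V^bP,\,F-V^b)\to M,\qquad(h,d)\mapsto h+d\tilde e,\]
is therefore an isomorphism. So we may assume $H'=0$, and it suffices to treat one extension satisfying the hypothesis.

For a word $w$ of length $\lambda$, let $S(w)$ be the module with basis $e_0,\dots,e_\lambda$ (with $e_\lambda\ne e_0$) defined by \eqref{eq:word} and $Ve_0=Fe_\lambda=0$. For $0\le i\le r$, let $S_i=S(w_i)$, and let $a_i$ and $z_i$ be its first and last basis vectors. Let $S=\bigoplus S_i$, and let $S^\circ$ be the span of the basis vectors other than the $a_i$ and $z_i$. Each $w_i$ begins with $f$ and ends with $v$. Hence $F$ and $V$ map $S$ into $S^\circ$, and $M(w_i)$ embeds in $S_i$ with $e_0\mapsto a_i+z_i$.

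Take $M\subset S$ to be the span of $S^\circ$, the vectors $a_i+z_i$ for $1\le i\le r$, and
\[\tilde e=a_0+z_0-z_1-\cdots-z_r.\]
Projection to $S_0$ exhibits $M$ as an extension of $M(w_0)$ by $H$, and $(F-V^b)\tilde e=V^bP$.

We use two kinds of homomorphisms among the $S_i$, both instances of the graph maps of \cite{CB}. Suppose $1\le i<j$ or $j=0<i$. At the first position $t$ where $w_i$ and $w_j$ differ, $w_i$ has $f$ and $w_j$ has $v$. By \eqref{eq:word}, there is a homomorphism $\sigma_{ij}:S_i\to S_j$ which matches the basis vectors $e_0,\dots,e_t$ and kills the others. It sends $a_i\mapsto a_j$ and $z_i\mapsto0$.

Now suppose $0\le j<i$, and align the right ends of $w_i$ and $w_j$. At the last position where they differ, $w_i$ has $v$ and $w_j$ has $f$. So there is a homomorphism $\sigma'_{ij}:S_i\to S_j$ which matches the basis vectors to the right of that letter and kills the others. It sends $z_i\mapsto z_j$ and $a_i\mapsto0$.

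Extend these maps by zero to endomorphisms of $S$. They preserve $S^\circ$. Put
\[\theta=\Bigl(1+\sum_{1\le i<j}\sigma_{ij}+\sum_{i\ge1}\sigma_{i0}\Bigr)\Bigl(1+\sum_{1\le j<i}\sigma'_{ij}-\sum_{i\ge1}\sigma'_{i0}\Bigr).\]
Each factor is unitriangular for a suitable ordering of the $S_i$, so $\theta$ is an automorphism. With the convention $a_{r+1}=a_0$, we have
\[\theta(a_{i+1})=a_0+\sum_{i<j\le r}a_j\quad(0\le i\le r),\qquad
\theta(z_i)=-z_0+\sum_{1\le j\le i}z_j\quad(1\le i\le r),\]
and $\theta(z_0)=z_0$. It follows that
\[\tilde e+\sum_{i<j\le r}(a_j+z_j)=\theta(a_{i+1}\pm z_i)\qquad(0\le i\le r),\]
with the plus sign only for $i=0$. Thus $\theta^{-1}M$ is spanned by $S^\circ$ and the vectors $a_{i+1}\pm z_i$. Up to signs, this basis satisfies \eqref{eq:word} for the word $w_0w_1\cdots w_r$. Since $k$ is algebraically closed, the signs can be removed by rescaling the basis.
\end{proof}

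\section{Abelian covers of the line}\label{s:abelian}

\subsection{Signatures}
Let $\Gamma$ be a finite abelian group of order prime to $p$. We write its characters additively, as homomorphisms $\xi:\Gamma\to\Q/\Z$, and view them as $k^\times$-valued through a fixed choice of roots of unity. If $\Gamma$ acts on a $\D$-module $M$, then $F$ maps the eigenspace $M_\xi$ to $M_{p\xi}$. The sum $M_{[\xi]}$ of the eigenspaces for the orbit $[\xi]=\{p^t\xi\}$ is a direct summand of $M$.

Let $\langle x\rangle$ be the fractional part of $x$. Put $B(x)=\langle x\rangle-1/2$ for $x\notin\Z$ and $B(x)=0$ for $x\in\Z$. Given $\gamma_1,\dots,\gamma_N\in\Gamma$ with sum zero and distinct $z_1,\dots,z_N\in k$, there is a $\Gamma$-cover $C\to\PP^1$ with \emph{inertia $\gamma_i$ at $z_i$}. The $\xi$-eigenspace of its algebra of rational functions is generated by $\prod(z-z_i)^{\langle\xi(\gamma_i)\rangle}$. It is connected if the $\gamma_i$ generate $\Gamma$. Define
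\[\Sigma(\xi)=\sum_iB(\xi(\gamma_i)),\qquad r(\xi)=\#\{i\mid\xi(\gamma_i)\ne0\}-2.\]
If $\xi$ kills every $\gamma_i$, then $H(C)_\xi=0$. Otherwise the Chevalley--Weil formula gives
\[\dim H(C)_\xi=r(\xi),\qquad d(\xi):=\dim H^1(C,\OO)_\xi=r(\xi)/2+\Sigma(\xi).\]

\begin{thm}\label{thm:generic}
Suppose that the $z_i$ are algebraically independent over $\Fp$ and that $r(\xi)>0$. Let $\lambda$ be the size of $[\xi]$. For $1\le j\le r(\xi)$, let $w^{(j)}$ be the word of length $\lambda$ whose letter in position $t$ is $f$ if and only if $j\le d(p^t\xi)$. Then
\[H(C)_{[\xi]}\cong\bigoplus_jM(w^{(j)}),\]
with each basis vector $e_t$ lying in $H(C)_{p^t\xi}$.
\end{thm}

This says that the generic cover is $\mu$-ordinary. It is due to Blache \cite{Blache}, in a form involving Newton polygons which is equivalent to the one above by \cite[Thm.~1.3.7]{Moonen04}. Earlier results are in \cite{Bouw,LMS}. We include a short direct proof.

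\begin{proof}
We may assume that $C$ is connected. It is defined over $K=\Fpbar(z_1,\dots,z_N)$. Call a subspace of $H=H(C)$ \emph{horizontal} if it is defined over $K$ and stable under the Gauss--Manin connection $\nabla$. Eigenspaces are horizontal, and if $U$ is horizontal then so are $F(U)$ and $V^{-1}(U)$.

Let $\zeta\in[\xi]$, let $U\subset H_\zeta$ be horizontal, and write $\Omega_\zeta=H^0(C,\Omega^1)_\zeta$. We claim that $U\cap\Omega_\zeta=0$ or $U+\Omega_\zeta=H_\zeta$. If not, there are non-zero forms $\omega\in U\cap\Omega_\zeta$ and $\omega'\in U^\perp\cap\Omega_{-\zeta}$ defined over $K$. Then $\langle\nabla_\partial\omega,\omega'\rangle=0$ for every derivation $\partial$ of $K$. So the non-zero $\Gamma$-invariant quadratic differential $\omega\omega'$ annihilates the image of the Kodaira--Spencer map. But this image is all of $H^1(C,T_C)^\Gamma$, because every equivariant deformation of a tame cover of $\PP^1$ arises by moving the branch points. This contradicts Serre duality and proves the claim.

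By the claim, the subspaces $F(U)$ and $V^{-1}(U)\cap H_{p\zeta}$ have dimensions $\min(\dim U,d(\zeta))$ and $\max(\dim U,d(\zeta))$. This recursion determines the dimension, in each eigenspace, of every member of the canonical filtration of $H_{[\xi]}$, i.e., of every subspace obtained from $H_{[\xi]}$ by applying $F$ and $V^{-1}$ repeatedly. The same recursion holds for $\bigoplus M(w^{(j)})$. These dimensions determine a $\Z/\lambda\Z$-graded $BT_1$ module up to graded isomorphism \cite[\S4]{Moonen01}.
\end{proof}

For a projective curve $C$ with an action of $\Gamma$, let $\nu_C(\xi)$ be the dimension of the $\xi$-eigenspace of the part of $H^1(C,\OO)$ on which Frobenius is nilpotent. If $C$ is smooth, Serre duality gives
\begin{equation}\label{eq:nil-dim}
\dim H(C)^\nil_\xi=\nu_C(\xi)+\nu_C(-\xi).
\end{equation}
For a cover of $\PP^1$ with algebraically independent branch points, the theorem gives
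\begin{equation}\label{eq:nu}
\nu_C(\xi)=\Sigma(\xi)-\min_t\Sigma(p^t\xi).
\end{equation}

\subsection{A fixed group}\label{ss:Delta}
For the rest of the paper, put
\[q=p^3,\qquad m=q-1,\qquad m'=p^\beta-1,\qquad b=\beta-1,\qquad\Delta=\Z/m'\Z\times\Z/m\Z.\]
Here $\beta$ is a positive multiple of $6$, depending only on $p$, which is large enough for the next lemma. Note that $m$ divides $m'$. Define characters of $\Delta$ by
\[\chi(a,c)=a/m',\qquad\psi(a,c)=c/m,\qquad\chi_j=\chi+j\psi\quad(j\in\Z/m\Z).\]
The orbits $[\chi_j]$ are pairwise disjoint and have size $\beta$. We also fix the least prime $\ell$ not dividing $pm'$. It is odd. All implied constants below depend only on $p$.

\begin{lemma}\label{lem:four}
If $\beta$ is large enough, there are $\tau_1,\dots,\tau_4\in\Delta$ with sum zero such that
\[\sum_{i=1}^4B\bigl(p^t\chi_j(\tau_i)\bigr)=
\begin{cases}1&\text{if $j=-1$ and $t\equiv0\pmod\beta$},\\0&\text{otherwise.}\end{cases}\]
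\end{lemma}

\begin{proof}
Put $\epsilon_0=p^{\beta-1}/m'$, $\delta_0=p^{\beta/2-1}/m'$, and $\rho_0=(j+1)/m$. Define the $\tau_i$ by requiring that, for every $j$, the four values $\chi_j(\tau_i)$ are
\[-\rho_0-p\epsilon_0,\quad\rho_0+(p-1)\epsilon_0,\quad\rho_0+p\epsilon_0-\delta_0,\quad-\rho_0-(p-1)\epsilon_0+\delta_0.\]
Let $\rho,\epsilon,\delta$ be the fractional parts of $p^t\rho_0,p^t\epsilon_0,p^t\delta_0$. Then $\epsilon=p^i/m'$ and $\delta=p^{i'}/m'$, where $0\le i,i'<\beta$, $i\equiv t-1\pmod\beta$, and $|i-i'|=\beta/2$. The sum to be computed is
\[\bigl(B(\rho+(p-1)\epsilon)-B(\rho+(p-1)\epsilon-\delta)\bigr)-\bigl(B(\rho+p\epsilon)-B(\rho+p\epsilon-\delta)\bigr).\]

Suppose $j=-1$, so that $\rho=0$. If neither $x$ nor $x-\delta$ is an integer, then $B(x)-B(x-\delta)$ is $\delta-1$ when $\langle x\rangle<\delta$ and is $\delta$ otherwise. The numbers $\langle(p-1)\epsilon\rangle$ and $\langle p\epsilon\rangle$ are non-zero. Both are less than $\delta$ if $i<\beta/2$, and both are greater than $\delta$ if $\beta/2\le i\le\beta-2$. In these cases the sum is $0$. If $i=\beta-1$, then $\langle p\epsilon\rangle=1/m'<\delta<\langle(p-1)\epsilon\rangle$, and the sum is $1$.

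Suppose $j\ne-1$, so that $\rho=a/m$ with $0<a<m$. The set
\[A=\{a/m+c\,p^{-h}\mid a,c,h\in\Z,\ 0<a<m,\ |c|\le p,\ h\ge1\}\]
contains no integer and accumulates only at the points $a/m$. So its distance $\eta$ from $\Z$ is positive and depends only on $p$. Each of $\epsilon$ and $\delta$ is within $O(p^{-\beta})$ of some $p^{-h}$ with $h\ge1$, and one of them is $O(p^{-\beta/2})$.

If $\delta$ is the small one and $\beta$ is large, then for $c=p-1$ and $c=p$ the numbers $\rho+c\epsilon$ and $\rho+c\epsilon-\delta$ are at distance less than $\eta$ from a common point of $A$. Hence the values of $B$ at them differ by $\delta$, and the sum is $0$. If $\epsilon$ is the small one, then in the same way $B(\rho+p\epsilon-c\delta)-B(\rho+(p-1)\epsilon-c\delta)=\epsilon$ for $c=0$ and $c=1$, and the sum is again $0$.
\end{proof}

\subsection{A modified sawtooth function}
With $\mu$ the M\"obius function, put
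\[B^*(x)=\sum_{d\mid m}\frac{\mu(d)}dB(dx)=-\frac1\pi\sum_{\substack{n\ge1\\(n,m)=1}}\frac{\sin2\pi nx}n.\]
The Fourier series shows that
\begin{equation}\label{eq:flat}
\sum_{c\in\Z/m\Z}B^*(x+jc/m)=\begin{cases}mB^*(x)&\text{if }j\equiv0\pmod m,\\0&\text{otherwise.}\end{cases}
\end{equation}
It is classical that sawtooth functions span the odd functions on a finite cyclic group; see for example \cite{KO}. We need a quantitative version.

\begin{lemma}\label{lem:invert}
Let $Q\ge\ell$ be a power of $\ell$, let $A=\Z/Q\Z\times\Z/\ell\Z$, and let $\Theta$ be an odd real function on the character group $\hat A$. Then there are real numbers $c_\gamma$ with
\[\Theta(\xi)=\sum_{\gamma\in A}c_\gamma B^*(\xi(\gamma))\qquad\text{and}\qquad\sum_\gamma|c_\gamma|=O(\|\Theta\|\log Q),\]
where $\|\Theta\|^2=\sum_\xi\Theta(\xi)^2$.
\end{lemma}

\begin{proof}
Define an operator on odd functions on $\hat A$ by
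\[(\Psi h)(\xi)=\sum_{\substack{n\ge1\\(n,\ell m)=1}}h(n\xi)/n.\]
The group $(\Z/Q\Z)^\times$ acts unitarily on the odd complex functions. On the eigenspace of an odd Dirichlet character $\vartheta$, the operator $\Psi$ is multiplication by $L(1,\vartheta)\prod(1-\vartheta(\ell')/\ell')$, where the product is over the primes $\ell'$ dividing $m$. For non-real $\vartheta$ we have $1/L(1,\vartheta)=O(\log Q)$ by \cite[Thm.~11.4]{MV}. The only possible real $\vartheta$ is the Legendre symbol modulo $\ell$, whose $L$-value is a fixed non-zero number. So $\Theta=\Psi h$ for an odd real function $h$ with $\|h\|=O(\|\Theta\|\log Q)$.

By Parseval's identity and the Cauchy--Schwarz inequality, $h(\xi)=\sum a_\gamma\sin2\pi\xi(\gamma)$ with $a_\gamma$ real and $\sum|a_\gamma|\le\|h\|$. Finally, $\Psi$ sends $\sin2\pi\xi(\gamma)$ to $-\pi B^*(\xi(\gamma))+(\pi/\ell)B^*(\xi(\ell\gamma))$.
\end{proof}

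\subsection{Prescribing letters}\label{ss:letters}
Let $s\ge2$, and order $\Lambda=\{0,\dots,\ell-1\}^s$ lexicographically. For $x\in\Lambda$, define
\[c(x)=v^{x_1}f^{\ell-1-x_1}\cdots v^{x_s}f^{\ell-1-x_s},\]
and let $\bar c(x)$ be the same word written backwards. If $x<x'$, then $c(x)$ has the letter $f$ at the first position where it differs from $c(x')$. Consequently, any words of a common length and of the shape
\begin{equation}\label{eq:shape}
w_x=ff\,c(x)\cdots\cdots\bar c(x)\,v^{b+1}\qquad(x\in\Lambda)
\end{equation}
form a $b$-chain, whatever their middle letters are.

Read cyclically, \eqref{eq:shape} prescribes the letter $u_t(x)$ in position $t$ for $t$ in the interval
\[T=\{t\in\Z\mid-(\ell-1)s-b-1\le t\le(\ell-1)s+1\}.\]
For each $t\in T$, this letter depends on at most one coordinate of $x$.

Let $Q$ be the least power of $\ell$ modulo which $p$ has order at least $2|T|$. The order of $p$ modulo $\ell^j$ is at least a constant times $\ell^j$, so $Q=O(s)$. The $2|T|$ residues $\pm p^t$ with $t\in T$ are distinct modulo $Q$. Put
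\[G=\Z/Q\Z\times(\Z/\ell\Z)^s,\qquad\Gamma=G\times\Delta.\]
Identify $\hat G$ with $G$ in the standard way, and let $\xi_x=(1,x)\in\hat G$ for $x\in\Lambda$. The characters $(\xi_x,\chi)$ of $\Gamma$ lie in distinct orbits, all of the same size $\lambda\ge2|T|$.

\begin{prop}\label{prop:program}
There are generators $\gamma_1,\dots,\gamma_N$ of $\Gamma$ with sum zero and $N=O(s^3\log s)$ whose function $\Sigma$ has the following properties.
\begin{enumerate}
\item $\Sigma(\xi,p^t\chi_j)=0$ for all $\xi\in\hat G$, all $t$, and all $j\ne0$.
\item For $x\in\Lambda$ and $t\in T$, the number $\Sigma(p^t\xi_x,p^t\chi)$ is positive if $u_t(x)=f$ and negative if $u_t(x)=v$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\gamma\in G$, let $\mathcal B(\gamma)$ be the multiset containing $m/d$ copies of $\mu(d)d\cdot(\gamma,0,c)\in\Gamma$ for each squarefree $d\mid m$ and each $c\in\Z/m\Z$. It has bounded size, and its sum is zero because $\sum_{d\mid m}\mu(d)=0$. By \eqref{eq:flat}, it contributes $m^2B^*(\xi(\gamma))$ to $\Sigma(\xi,p^t\chi_j)$ if $j=0$, and it contributes $0$ otherwise.

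For $t\in T$, let $\Theta_t$ be the odd function on $\hat G$ which is supported where the first coordinate is $\pm p^t$, and whose value at $p^t\xi_x$ is $1$ if $u_t(x)=f$ and $-1$ if $u_t(x)=v$. It depends only on the first coordinate and one other, and as a function of these two coordinates it has norm $\sqrt{2\ell}$. Applying Lemma~\ref{lem:invert} to each $\Theta_t$, we obtain
\[\Theta(\xi):=\sum_{t\in T}\Theta_t(\xi)=\sum_{\gamma\in G}c_\gamma B^*(\xi(\gamma)),\]
where $\sum|c_\gamma|=O(s\log s)$ and at most $sQ\ell$ of the $c_\gamma$ are non-zero. The $\Theta_t$ have disjoint supports, so $\Theta(p^t\xi_x)=\Theta_t(p^t\xi_x)$.

Put $K=sQ\ell\sup|B^*|=O(s^2)$, and let $n_\gamma$ be an integer nearest to $Kc_\gamma$. Then $\sum n_\gamma B^*(\xi(\gamma))$ differs from $K\Theta(\xi)$ by at most $K/2$, and $\sum|n_\gamma|=O(s^3\log s)$. For each $\gamma$, take $|n_\gamma|$ copies of $\mathcal B(\pm\gamma)$, with the sign of $n_\gamma$. The resulting list satisfies (1) and (2). To make it generate $\Gamma$, append the $s+3$ standard generators and their negatives. This does not change $\Sigma$.
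\end{proof}

\section{A curve containing a long chain}\label{s:Z}

In this section, we combine Proposition~\ref{prop:program} with Lemma~\ref{lem:four}. Simply merging the two lists of inertia elements would produce many copies of the small module $M(fv^b)$, and we need exactly one. We therefore break the symmetry under $G$.

\begin{prop}\label{prop:Z}
Let $s\ge2$. Over some algebraically closed field of characteristic $p$, there is a smooth connected projective curve $Z$ of genus $O(\ell^ss^4\log s)$ with an action of $\Delta$ such that:
\begin{enumerate}
\item[(a)] $H(Z)^\nil_{[\chi_j]}=0$ for $j\ne0,-1$;
\item[(b)] $H(Z)^\nil_{[\chi_{-1}]}\cong M(fv^b)$, with $e_0$ in the $\chi_{-1}$-eigenspace;
\item[(c)] $H(Z)^\nil_{[\chi]}$ has a direct summand $\bigoplus_{x\in\Lambda}M(w_x)$, where the $w_x$ form a $b$-chain and each vector $e_0$ lies in the $\chi$-eigenspace.
\end{enumerate}
\end{prop}

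\begin{proof}
\emph{Construction.} Write $\tau_i=(a_i,c_i)$ and put $\tau_i^0=(a_i,0)$. Let $k_1$ be an algebraically closed field containing elements $z_1,\dots,z_N,z'_1,\dots,z'_4$ which are algebraically independent over $\Fp$, and let $R=k_1[[\varpi]]$. Let $\mathcal P$ be the blow-up of $\PP^1_R$ at the point $z=\varpi=0$. The sections $z=z_i$ and $z=\varpi z'_i$ of $\mathcal P$ are disjoint and lie in the smooth locus. The last four meet the exceptional line.

Let $\ZZ^0\to\mathcal P$ be the $\Gamma$-cover with inertia $\gamma_i$ along $z=z_i$ and $\tau^0_i$ along $z=\varpi z'_i$. Since $\sum\tau_i^0=0$, it is \'etale away from these sections, including over the node. Over the main component of the special fiber, it is the connected $\Gamma$-cover $Z'$ with inertia $\gamma_i$ at $z_i$.

Let $\XX=\ZZ^0/\Delta$. Its special fiber consists of $Z'/\Delta$ and $|G|$ rational tails, each of which maps isomorphically to the exceptional line. Choose one tail $E$, and let $P_1,\dots,P_4$ be the sections of $\XX$ which meet $E$ and lie over $z=\varpi z'_i$. Lift the $c_i$ to integers with sum zero. The line bundle $\OO(\sum c_iP_i)$ is trivial on the special fiber. As $m$ is prime to $p$ and $R$ is complete, it has an $m$-th root which is also trivial on the special fiber. This gives a $\Z/m\Z$-cover $\mathcal W\to\XX$ with inertia $c_i$ along $P_i$, \'etale elsewhere, and trivial over every component of the special fiber other than $E$.

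Away from the branch sections, $\ZZ^0$ is a $\Delta$-torsor over $\XX$ and $\mathcal W$ is a torsor under the subgroup $\Z/m\Z$ of $\Delta$. Let $\ZZ$ be the normalization of $\XX$ in the sum of these two torsors. Along the branch sections it is \'etale locally a Kummer cover, so $\ZZ$ is a flat family of nodal curves with smooth generic fiber. Its special fiber $Z_0$ is connected. The normalization of $Z_0$ is the disjoint union of
\begin{itemize}
\item the curve $Z'$,
\item the $\Delta$-cover of $E$ with inertia $\tau_i$ at $z'_i$, and
\item the $\Delta$-covers of the other tails, with inertia $\tau^0_i$ at $z_i'$.
\end{itemize}
Let $Z$ be the geometric generic fiber of $\ZZ$. It is a connected tame cover of $\PP^1$ of degree $|\Gamma|=O(s\ell^s)$ with at most $N+4$ branch points. This gives the bound on the genus.

\smallskip
\emph{Proof of \textup{(c)}.} Let $Z^0$ be the geometric generic fiber of $\ZZ^0$. The curves $Z$ and $Z^0$ have the same quotient by $\Z/m\Z=\Ker\chi$, so $H(Z)_{[\chi]}=H(Z^0)_{[\chi]}$. The branch points of the $\Gamma$-cover $Z^0$ are algebraically independent, so Theorem~\ref{thm:generic} applies to it. Since $\chi(\tau_i^0)=\chi(\tau_i)$, Lemma~\ref{lem:four} shows that the last four points contribute $0$ to $\Sigma(p^t\xi_x,p^t\chi)$.

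For $x\in\Lambda$, let $r=r(\xi_x,\chi)$. We have $r>0$ because $\Sigma(\xi_x,\chi)\ne0$. Let $w_x$ be the word $w^{(j)}$ of Theorem~\ref{thm:generic} for the character $(\xi_x,\chi)$ and $j=\lceil r/2\rceil$. Its letter in position $t$ is $f$ if $\Sigma(p^t\xi_x,p^t\chi)>0$, and $v$ if this number is negative. By Proposition~\ref{prop:program}(2), $w_x$ has the shape \eqref{eq:shape}. The orbits of the $(\xi_x,\chi)$ are distinct, so (c) follows.

\smallskip
\emph{Proof of \textup{(a)} and \textup{(b)}.} Normalizing a nodal curve does not change the nilpotent part of $H^1(\OO)$. So we can compute $\nu_{Z_0}(\pm p^t\chi_j)$ for $j\ne0$ from \eqref{eq:nu}. The curve $Z'$ contributes $0$ by Proposition~\ref{prop:program}(1). The tails other than $E$ contribute $0$ by Lemma~\ref{lem:four}, because $\chi_j(\tau_i^0)=\chi_0(\tau_i)$. Applying the lemma to $E$, we find that $\nu_{Z_0}(\pm p^t\chi_j)=0$ for $j\ne0,-1$, and that
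\[\bigl(\nu_{Z_0}(p^t\chi_{-1}),\ \nu_{Z_0}(-p^t\chi_{-1})\bigr)=\begin{cases}(1,0)&\text{if }t\equiv0\pmod\beta,\\(0,1)&\text{otherwise.}\end{cases}\]

The $R$-module $H^1(\ZZ,\OO)$ is free, and its formation commutes with base change. The stable rank of Frobenius on an eigenspace is constant along an orbit of characters, and it cannot increase under specialization. So $\nu_{Z_0}-\nu_Z$ is non-negative and constant on each orbit. On each of the orbits $\pm[\chi_j]$ with $j\ne0$, the function $\nu_{Z_0}$ vanishes somewhere. Hence $\nu_Z=\nu_{Z_0}$ on these orbits.

Now \eqref{eq:nil-dim} gives (a). It also shows that each $N_t=H(Z)^\nil_{p^t\chi_{-1}}$ is a line, and $N_t\subset\Ker F$ exactly when $t\not\equiv0\pmod\beta$. Since $\Ker F=\im V$, the map $V:N_{t+1}\to N_t$ is bijective for $t\not\equiv0$, while $F:N_0\to N_1$ is bijective. A suitably scaled non-zero $e_0\in N_0$ then satisfies $Fe_0=V^be_0$, which proves (b).
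\end{proof}

\section{Artin--Schreier covers}\label{s:AS}

In this section, we realize the extensions of Proposition~\ref{prop:splice} in Jacobians. An Artin--Schreier cover of $Z$ whose equation has only simple poles has cohomology whose nilpotent part is an iterated extension of copies of $H(Z)^\nil$. For the analogous structure in the unramified case see \cite{CU}, and for coherent cohomology see \cite{Kock}. Conditions (a) and (b) ensure that, in one direct summand, only two layers survive.

\begin{thm}\label{thm:AS}
Let $Z$ be a smooth connected projective curve of genus $g_Z$ with an action of $\Delta$ satisfying \textup{(a)} and \textup{(b)} of Proposition~\ref{prop:Z}. Put $H=H(Z)^\nil_{[\chi]}$, and let $P\in H_\chi$ satisfy $V^bP\ne0$. Then there are a smooth connected projective curve $Y$ of genus at most $4q|\Delta|g_Z$, a direct summand $M$ of $H(Y)$, and an exact sequence
\[0\to H\to M\to M(fv^b)\to0\]
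in which $e_0$ has a lift $\tilde e$ with $(F-V^b)\tilde e=V^bP$.
\end{thm}

The proof occupies the rest of the section.

\subsection{Logarithmic cohomology}
For a non-empty reduced divisor $D$ on $Z$, consider the complex
\[\KK=\bigl[\OO_Z(-D)\xrightarrow{\ d\ }\Omega^1_Z(D)\bigr].\]
As on the de Rham complex, $F$ acts by the $p$-th power map in degree $0$ and by zero in degree $1$, while $V$ acts by zero in degree $0$ and by $\CC$ in degree $1$. We have $\HH^0(\KK)=\HH^2(\KK)=0$, and $H^0(\Omega^1_Z(D))$ is a submodule of $\HH^1(\KK)$.

The complex $[\OO_Z(-D)\to\Omega^1_Z]$ embeds both in $\KK$ and in the de Rham complex. The first quotient consists of residues along $D$, and $V$ is bijective on it. The second is $\OO_D$, and $F$ is bijective on it. Hence there is a canonical isomorphism
\begin{equation}\label{eq:log}
\HH^1(\KK)^\nil\cong H(Z)^\nil.
\end{equation}

Let $\Omega^\nil\subset H^0(\Omega^1_Z)$ be the subspace on which $\CC$ is nilpotent. It is also the nilpotent part of $H^0(\Omega^1_Z(D))$. The projections onto it are compatible as $D$ grows, so they define a linear map $\pr$ from the space of all forms with at most simple poles to $\Omega^\nil$. This map kills the forms $du/u$, because they are fixed by $\CC$.

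\begin{lemma}\label{lem:onto}
Let $\omega$ be a non-zero regular $1$-form on $Z$. There is a reduced divisor $D_1$ of degree at most $3g_Z$ such that the linear map
\[H^0(\OO_Z(D_1))\to\Omega^\nil,\qquad\varphi\mapsto\pr(\varphi\omega),\]
is surjective.
\end{lemma}

\begin{proof}
Let $A$ be the divisor of $\omega$ and let $n$ be its degree. Choose a rational function $z$ which is regular and \'etale at the points of $A$ and takes distinct values there. Then $\OO_A$ is the quotient of $k[z]$ by a polynomial of degree $n$. Choose distinct $a_1,\dots,a_n\in k$ which are not roots of this polynomial. By partial fractions, the functions $1/(z-a_i)$ span $\OO_A$.

Given $\eta\in\Omega^\nil$, we can therefore find a linear combination $\eta'$ of the forms $dz/(z-a_i)$ such that $\eta+\eta'$ vanishes on the subscheme $A$. Then $\varphi=(\eta+\eta')/\omega$ has at most simple poles, and $\pr(\varphi\omega)=\eta$. So the map is surjective if we allow all functions with at most simple poles.

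Fix a reduced divisor $D_0$ of degree $2g_Z-1$. By Riemann--Roch, the space of functions with at most simple poles is the sum of the spaces $H^0(\OO_Z(D_0+x))$ for points $x\notin D_0$. Since $\dim\Omega^\nil\le g_Z$, the images of at most $g_Z$ of these spaces span $\Omega^\nil$.
\end{proof}

\subsection{The cover and its layers}\label{ss:layers}
Let $\varphi$ be a non-zero rational function on $Z$ with at most simple poles on which $\Delta$ acts by the character $p^2\psi$. Its polar divisor $D$ is non-empty and $\Delta$-stable. Let $\pi:Y\to Z$ be the cover
\[y^q-y=\varphi.\]
It is \'etale away from $D$. Over each point of $D$ it is totally ramified, $y$ has a simple pole, and the different exponent is $2q-2$. Thus $Y$ is connected and
\begin{equation}\label{eq:genus}
2g_Y-2=q(2g_Z-2)+2(q-1)\deg D.
\end{equation}
Since $\psi$ has order $q-1$, the action of $\Delta$ lifts to $Y$, with $y$ having character $p^2\psi$.

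For $t\in\Z/3\Z$, define $y_t$ by $y_2=y$, $y_0=y^p$, and $y_1=y^{p^2}$. Then $y_t$ has character $p^t\psi$, and
\begin{equation}\label{eq:rel}
y_2^p=y_0,\qquad y_0^p=y_1,\qquad y_1^p=y_2+\varphi,\qquad dy_0=dy_1=0,\qquad dy_2=-d\varphi.
\end{equation}
By a \emph{monomial} we mean $y_0^{i_0}y_1^{i_1}y_2^{i_2}$ with $0\le i_t<p$, and we call $i_0+i_1+i_2$ its \emph{weight}. The monomials are the powers $y^i$ with $0\le i<q$. Each non-zero multiple of $\psi$ is the character of exactly one monomial.

Let $\KK_Y$ be the analogue of $\KK$ for $Y$ and the reduced preimage of $D$. In each degree,
\[\pi_*\KK_Y=\bigoplus_{\mathbf y}\mathbf y\KK,\]
where $\mathbf y$ runs over the monomials. This is clear away from $D$. If $u$ is a uniformizer at a point of $D$, then on $Y$ the functions $y^iu$ have valuations $q,\dots,1$ and the forms $y^idu/u$ have valuations $q-2,\dots,-1$, which proves it there too.

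Write $\mathbf y^+$ for the monomial obtained from $\mathbf y$ by replacing each $y_t$ with $y_{t+1}$. By \eqref{eq:rel}, modulo terms of lower weight we have
\begin{equation}\label{eq:graded}
d(\mathbf yh)\equiv\mathbf y\,dh,\qquad(\mathbf yh)^p\equiv\mathbf y^+h^p,\qquad\CC(\mathbf y^+\omega)\equiv\mathbf y\,\CC\omega
\end{equation}
for local sections $h$ and $\omega$ of $\KK$.

We push all complexes forward to $Z/\Delta$, where they split into eigencomplexes. Put
\[\EE=\bigoplus_{t\in\Z/\beta\Z}\EE_t,\qquad\EE_t=\KK_{p^t\chi}\oplus y_t\KK_{p^t\chi_{-1}}.\]
By \eqref{eq:graded}, $\EE$ is a subcomplex of $(\pi_*\KK_Y)_{[\chi]}$ which is stable under $F$ and $V$. It is an extension of $\KK_{[\chi_{-1}]}$ by $\KK_{[\chi]}$. Put $M=\HH^1(\EE)^\nil$. By \eqref{eq:log} and (b), we have an exact sequence
\begin{equation}\label{eq:ext}
0\to H\to M\to M(fv^b)\to0.
\end{equation}

\begin{lemma}\label{lem:summand}
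The module $M$ is isomorphic to the direct summand $H(Y)^\nil_{[\chi_p]}$ of $H(Y)$.
\end{lemma}

\begin{proof}
Let $\LL=(\pi_*\KK_Y)_{[\chi_p]}$, so that $H(Y)^\nil_{[\chi_p]}=\HH^1(\LL)^\nil$ by \eqref{eq:log} for $Y$. The $p^t\chi_p$-eigencomplex of $\LL$ is the sum of the terms $\mathbf y\KK_{p^t\chi_j}$ for which $\mathbf y$ has character $p^t(p-j)\psi$. For $j=0$ this forces $\mathbf y=y_{t+1}$, and for $j=-1$ it forces $\mathbf y=y_ty_{t+1}$.

Let $\LL'\subset\LL$ be the sum of the terms of weight at most $1$ and the terms $y_ty_{t+1}\KK_{p^t\chi_{-1}}$. Let $\LL''$ be the sum of the terms of weight at most $1$ other than the $y_{t+1}\KK_{p^t\chi}$. By \eqref{eq:graded}, both are subcomplexes stable under $F$ and $V$. Moreover, $\LL''$ and $\LL/\LL'$ are iterated extensions of complexes $\KK_{[\chi_j]}$ with $j\ne0,-1$. By (a), their hypercohomology has no nilpotent part in any degree. So $\HH^1(\LL)^\nil\cong\HH^1(\LL'/\LL'')^\nil$.

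Multiplying $\EE_t$ by $y_{t+1}$ gives an isomorphism $\EE\to\LL'/\LL''$ in each degree. We check that it commutes with $d$, $F$, and $V$. Let $h$ and $\omega$ be local sections of $\EE_t$ of degrees $0$ and $1$. By \eqref{eq:rel}, the only discrepancies are $-h\,d\varphi$ and $-\CC(\varphi\omega)$ when $t\equiv1\pmod3$, and $\varphi h^p$ when $t\equiv0\pmod3$. They have character $p^{t'}\chi_p$ with $t'=t$, $t-1$, and $t+1$ respectively. Each involves only the monomials $1$ and $y_{t'}$, and so lies in $\LL''$.
\end{proof}

\subsection{The extension class}
Let $e\in H(Z)^\nil_{\chi_{-1}}$ be the vector $e_0$ of (b). For $1\le i\le b$, put $\omega_i=V^ie$. These are non-zero regular forms on $Z$ which do not depend on $\varphi$. The form $\omega_i$ has character $p^{-i}\chi_{-1}$, and $Fe=\omega_b$.

View $e$ in $\HH^1(\KK)$ by \eqref{eq:log}. Since $dy_0=dy_1=0$, multiplication by $y_0$ and by $y_1$ are maps of complexes. So $y_0e\in\HH^1(\EE)$ is a lift of $e$, and \eqref{eq:rel} gives
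\[F(y_0e)=y_1\omega_b,\qquad V(y_0e)=y_2\omega_1.\]
For $1\le i<b$, it also gives
\[\CC(y_{-i}\omega_i)=\begin{cases}y_{-i-1}\omega_{i+1}-\CC(\varphi\omega_i)&\text{if }i\equiv1\pmod3,\\
y_{-i-1}\omega_{i+1}&\text{otherwise.}\end{cases}\]
As $b\equiv2\pmod3$, we have $y_{-b}=y_1$, so the terms $y_1\omega_b$ cancel in $(F-V^b)(y_0e)$. Let $\tilde e\in M$ be the nilpotent component of $y_0e$. It lifts $e_0$ in \eqref{eq:ext}, and
\begin{equation}\label{eq:class}
(F-V^b)\tilde e=\Phi(\varphi):=\sum_{\substack{1\le i\le b-1\\i\equiv1\ (\mathrm{mod}\ 3)}}\CC^{b-i}\pr(\varphi\omega_i).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:AS}}
It remains to solve $\Phi(\varphi)=V^bP$ with a function $\varphi$ having few poles. Put $U=\CC(\Omega^\nil_{p^2\chi})$. Since $1-b\equiv2\pmod\beta$, the vector $V^bP=\CC(V^{b-1}P)$ lies in $U$, and so does every term of \eqref{eq:class}.

Apply Lemma~\ref{lem:onto} to $\omega_{b-1}$, and replace $D_1$ by the union of its translates under $\Delta$. Taking eigenspaces, we find that $\varphi\mapsto\pr(\varphi\omega_{b-1})$ maps $H^0(\OO_Z(D_1))_{p^2\psi}$ onto $\Omega^\nil_{p^2\chi}$. Choose $\varphi_1,\dots,\varphi_n\in H^0(\OO_Z(D_1))_{p^2\psi}$ so that the vectors $\CC\pr(\varphi_h\omega_{b-1})$ form a basis of $U$.

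For $(a_1,\dots,a_n)\in k^n$, put $\varphi=\sum a_h^{p^b}\varphi_h$. The $i$-th term of \eqref{eq:class} is linear in the $a_h^{p^i}$. So in the chosen basis, the $h$-th coordinate of $\Phi(\varphi)$ is
\[a_h^{p^{b-1}}+(\text{a polynomial in $a_1,\dots,a_n$ of degree less than $p^{b-1}$}).\]
A polynomial map $\mathbb A^n\to\mathbb A^n$ of this form is finite, hence surjective. Thus $\Phi(\varphi)=V^bP$ for some $\varphi$, and $\varphi\ne0$ because $V^bP\ne0$.

The polar divisor of $\varphi$ has degree at most $3|\Delta|g_Z$, so \eqref{eq:genus} gives $g_Y\le4q|\Delta|g_Z$. The theorem now follows from \eqref{eq:ext}, Lemma~\ref{lem:summand}, and \eqref{eq:class}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

The E--O strata are locally closed and defined over $\Fp$. So the set of types which occur in genus $g$, and the dimensions of their loci in $\mathcal M_g$, do not depend on the algebraically closed field $k$. We may therefore work over the field provided by Proposition~\ref{prop:Z}. The next result collects what we have constructed.

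\begin{thm}\label{thm:words}
There is a constant $c_1$, depending only on $p$, with the following property. For every $s\ge2$, there are distinct words $w_1,\dots,w_n$ of the same length, where $n=\ell^s$, such that for every non-empty subset $I=\{i_1<\dots<i_r\}$ of $\{1,\dots,n\}$, the module
\[M(W_I),\qquad W_I=fv^b\,w_{i_1}\cdots w_{i_r},\]
is a direct summand of $H(Y_I)$ for a smooth connected projective curve $Y_I$ of genus at most $c_1\ell^ss^4\log s$.
\end{thm}

\begin{proof}
Take the curve $Z$ and the $b$-chain of Proposition~\ref{prop:Z}. Let $P$ be the sum of the vectors $e_0\in M(w_i)$ for $i\in I$. It lies in the $\chi$-eigenspace, and $V^bP\ne0$ because each $w_i$ ends with $v^{b+1}$. Apply Theorem~\ref{thm:AS} to $P$, and then apply Proposition~\ref{prop:splice} to the $b$-chain $w_{i_1},\dots,w_{i_r}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, parts (1) and (2)}
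For $g$ large, let $s$ be the largest integer with $6c_1\ell^ss^4\log s\le g$. Then $n=\ell^s$ is at least a constant times $g/((\log g)^4\log\log g)$.

Fix $I$, and let $g_I$ be the genus of $Y_I$, so that $2\le g_I\le g/6$. If $p$ is odd, a double cover of $Y_I$ branched at $2g-4g_I+2$ points has genus $g$. If $p=2$, a cyclic triple cover branched at $g-3g_I+2$ points has genus $g$. In both cases such covers exist for every choice of the branch points, and there are at least $g/2$ branch points. Curves of genus at least $2$ have finite automorphism groups, so a given curve arises from only finitely many branch sets. The covers therefore sweep out a locus of dimension at least $g/2$ in $\mathcal M_g$, and some E--O type occurs on a subvariety of this locus of dimension at least $g/2$. The degree of the cover is prime to $p$, so the module of this type has $M(W_I)$ as a direct summand.

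The $2^n-1$ words $W_I$ are distinct and have length at most $2g$. Each is a power of a primitive word $w$, and $M(w)$ is then an indecomposable summand of $M(W_I)$. If $w$ has length $\lambda$, at most $\lambda\lfloor2g/\lambda\rfloor\le2g$ words of length at most $2g$ are powers of rotations of $w$. By Section~\ref{ss:Kraft}, we obtain at least $(2^n-1)/(2g)$ non-isomorphic indecomposable summands.

A module of dimension $2g$ has at most $2g$ indecomposable summands up to isomorphism. So we have produced at least $(2^n-1)/(4g^2)$ distinct E--O types. For a suitable $c>0$ and all large $g$, both counts exceed $2^{\kappa(g)}$.\qed

\subsection{Proof of Theorem~\ref{thm:main}, part (3)}
By \cite[Thm.~1.2]{Oort01}, the strata correspond to the sequences of integers $0=\phi_0,\phi_1,\dots,\phi_g$ with $\phi_i-\phi_{i-1}\in\{0,1\}$, and the dimension of a stratum is $\sum\phi_i$. Its codimension is thus the sum of the elements of the set $\{g+1-i\mid\phi_i=\phi_{i-1}\}$, and this set determines the stratum. For every $u>0$, the number of strata of codimension at most $x$ is therefore at most
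\[e^{ux}\prod_{i\ge1}(1+e^{-iu})\le\exp\Bigl(ux+\frac{\pi^2}{12u}\Bigr).\]
The best choice of $u$ gives the bound $\exp(\pi\sqrt{x/3})$. For $x=3g$, this is the estimate quoted in the introduction. For $x=g^2/(\log g)^9$, it is at most $\exp(2g/(\log g)^{9/2})$, which is $o(2^{\kappa(g)})$. Part (3) now follows from part (1).\qed

\begin{rem}
All the types in Theorem~\ref{thm:main} occur for curves over $\Fpbar$. In contrast with \cite{PU}, however, the curves are not explicit, and we do not compute the complement of $M(W_I)$ in $H(Y_I)$.
\end{rem}

\begin{rem}
A chain of $n$ distinct words occupies dimension at least $n\log_2n$ in $H(Z)$. So a more economical version of Proposition~\ref{prop:program} could improve $\kappa(g)$ at best to a multiple of $g/\log g$. An exponential lower bound for $N_p(g)$, if there is one, will require a different construction.
\end{rem}

\begin{thebibliography}{LMPT18}

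\bibitem[Bla26]{Blache}
R.~Blache, \emph{Generic ordinarity for abelian coverings of the projective line}, arXiv:2607.21033.

\bibitem[BGK25]{BGK}
J.~Booher, S.~R. Groen, and J.~Kramer-Miller, \emph{Ekedahl--Oort types of $\Z/2\Z$-covers in characteristic $2$}, arXiv:2511.02733.

\bibitem[Bou01]{Bouw}
I.~I. Bouw, \emph{The $p$-rank of ramified covers of curves}, Compositio Math. \textbf{126} (2001), 295--322.

\bibitem[CU23]{CU}
B.~Cais and D.~Ulmer, \emph{$p$-torsion for unramified Artin--Schreier covers of curves}, arXiv:2307.16346.

\bibitem[CB89]{CB}
W.~W. Crawley-Boevey, \emph{Maps between representations of zero-relation algebras}, J. Algebra \textbf{126} (1989), 259--263.

\bibitem[Eke87]{Ekedahl}
T.~Ekedahl, \emph{On supersingular curves and abelian varieties}, Math. Scand. \textbf{60} (1987), 151--178.

\bibitem[EP13]{EP}
A.~Elkin and R.~Pries, \emph{Ekedahl--Oort strata of hyperelliptic curves in characteristic $2$}, Algebra Number Theory \textbf{7} (2013), 507--532.

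\bibitem[KO79]{KO}
N.~Koblitz and A.~Ogus, \emph{Algebraicity of some products of values of the $\Gamma$ function}, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 343--346.

\bibitem[Koc04]{Kock}
B.~K\"ock, \emph{Galois structure of Zariski cohomology for weakly ramified covers of curves}, Amer. J. Math. \textbf{126} (2004), 1085--1107.

\bibitem[Kra75]{Kraft}
H.~Kraft, \emph{Kommutative algebraische $p$-Gruppen (mit Anwendungen auf $p$-divisible Gruppen und abelsche Variet\"aten)}, manuscript, Bonn, 1975.

\bibitem[LMPT18]{LMPT}
W.~Li, E.~Mantovan, R.~Pries, and Y.~Tang, \emph{Newton polygon stratification of the Torelli locus in PEL-type Shimura varieties}, arXiv:1811.00604.

\bibitem[LMS23]{LMS}
Y.~Lin, E.~Mantovan, and D.~Singhal, \emph{Abelian covers of $\PP^1$ of $p$-ordinary Ekedahl--Oort type}, arXiv:2303.13350.

\bibitem[MV07]{MV}
H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

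\bibitem[Moo01]{Moonen01}
B.~Moonen, \emph{Group schemes with additional structures and Weyl group cosets}, Moduli of abelian varieties, Progr. Math. \textbf{195}, Birkh\"auser, 2001, 255--298.

\bibitem[Moo04]{Moonen04}
B.~Moonen, \emph{Serre--Tate theory for moduli spaces of PEL type}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 223--269.

\bibitem[Oda69]{Oda}
T.~Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 63--135.

\bibitem[Oor01]{Oort01}
F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, Moduli of abelian varieties, Progr. Math. \textbf{195}, Birkh\"auser, 2001, 345--416.

\bibitem[PU22]{PU}
R.~Pries and D.~Ulmer, \emph{Every $BT_1$ group scheme appears in a Jacobian}, Proc. Amer. Math. Soc. \textbf{150} (2022), 525--537.

\bibitem[PW13]{PW}
R.~Pries and C.~Weir, \emph{The Ekedahl--Oort type of Jacobians of Hermitian curves}, arXiv:1302.6261.

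\bibitem[Re01]{Re}
R.~Re, \emph{The rank of the Cartier operator and linear systems on curves}, J. Algebra \textbf{236} (2001), 80--92.

\bibitem[Sch26]{Schmidt}
D.~Schmidt, \emph{Ekedahl--Oort types and Newton polygons of abelian covers of $\mathbf P^1$ branched at three points}, arXiv:2602.07693.

\end{thebibliography}

\end{document}
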